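# Optimal transport ranks of dependent observations: a Hájek representation and change-point tests in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multivariate ranks can be defined by optimally assigning the observations to a grid of reference points. The limit theory of the resulting tests rests on Hájek's asymptotic representation, and the available proofs of that representation require exchangeable observations. We establish it for time series. The observations may be any function of a stationary, geometrically ergodic Markov chain, with a bounded marginal density and a finite moment of some order larger than one. The grid is an independent uniform sample from a convex body, and the scores are polynomials. The representation holds in every dimension, uniformly over partial sums. Consecutive observations need not have a joint density, so that vectors of lagged values are covered. As an application, we obtain asymptotically distribution-free change-point tests that require no fitted model, together with their local powers. The proof shows that, thanks to the random grid, changing a few observations distorts the law of the other ranks by a factor that is bounded in probability. This prevents the ranking errors from accumulating over time.

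## 1. Introduction

Linear rank statistics are sums of dependent terms even when the observations are independent. Hájek's method deals with this by showing that each empirical rank can be replaced with its population counterpart, at a total cost of $o_{\mathbb P}(n^{1/2})$ after centering (Hájek and Šidák, 1967). Null distributions then follow from the central limit theorem, and local powers from Le Cam's third lemma.

This paper carries out that replacement for optimal transport ranks of a *serially dependent* sequence $X_1,\dots,X_n$ in $\mathbb R^d$.

### 1.1. Rank tests for dependent observations

For $d=1$, ranks are values of the empirical distribution function, and serial dependence can be handled through empirical processes or U-statistics. Dehling et al. (2015) treat the Wilcoxon change-point test in this way. Similar tools apply to componentwise ranks (Bücher et al., 2014). They rely on explicit formulas for the ranks, or on the small size of the class of functions involved. Neither is available for ranks that solve an assignment problem.

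### 1.2. Optimal transport ranks

Transport-based ranks were developed by Chernozhukov et al. (2017), Hallin et al. (2021), and Deb and Sen (2023). Hájek representations for i.i.d. observations were obtained by Deb, Bhattacharya and Sen (2021), Shi et al. (2022), and Hallin, Hlubinka and Hudecová (2023), among others. Hallin, La Vecchia and Liu (2022, 2023) treat VARMA and VAR models by ranking residuals, which are i.i.d. at the true parameter value. Werenski et al. (2023) study change-point detection with entropically regularized ranks. To our knowledge, no representation has been published for exact transport ranks of the dependent observations themselves when $d\ge2$.

Convergence rates do not provide one. An empirical rank is typically at distance at least of order $n^{-1/d}$ from its population counterpart. Adding absolute errors thus gives a bound of order $n^{1-1/d}$ at best, which is not $o(n^{1/2})$. The errors have to cancel, and in the i.i.d. case it is exchangeability that makes them do so.

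### 1.3. A motivating example

Let $\xi_i$ be i.i.d. uniform over $[0,1]$, and consider the lagged vectors $X_i=(\xi_i,\xi_{i+1})'$. This sequence is 1-dependent. Yet the unordered set $\{X_1,\dots,X_n\}$ almost surely determines the time index of each of its points, since the second coordinate of one observation is the first coordinate of the next.

The numbers $n^{-1/4}\operatorname{sign}(i-n/2)$ are therefore permutation-equivariant functions of the sample, just as ranking errors are. They tend to zero uniformly at a polynomial rate, but their partial sums reach order $n^{3/4}$. Equivariance and consistency, which suffice for i.i.d. data, thus do not suffice under 1-dependence. A proof has to use the geometry of the assignment. Theorem 3.3 below applies to this example.

### 1.4. Outline of the paper

Section 2 defines the ranks and gives the geometric property we need. Section 3 contains the representation and the tests, and Section 4 their local powers. Section 5 discusses the scope of the results. Proofs are collected in Section 6.

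## 2. Population ranks, empirical ranks, and random grids

### 2.1. Definitions

Fix a convex body $K\subset\mathbb R^d$, such as the unit cube or the unit ball, and let $\nu$ be normalized Lebesgue measure on $K$. For an absolutely continuous distribution $\mathrm P$, there is a $\mathrm P$-a.e. unique gradient of a convex function that pushes $\mathrm P$ forward to $\nu$ (McCann, 1995). This gradient $F=\nabla\varphi$ is the *population rank map*. Replacing $\varphi$ with the supremum of its affine minorants with slopes in $K$, we may assume that it is finite on $\mathbb R^d$ and has all its subgradients in $K$.

Given a grid $U_1,\dots,U_n$ in $K$, the vector of *empirical ranks* $R=(R_1,\dots,R_n)$ is the rearrangement of the grid that minimizes $\sum_i\|X_i-R_i\|^2$. If there are several minimizers, one is selected uniformly at random.

### 2.2. Choice of the grid

Throughout, $U_1,\dots,U_n$ are i.i.d. with law $\nu$, independent of the observed process. For $d=1$, this device goes back to Bell and Doksum (1965). The grid is chosen by the statistician, so this is not an assumption on the data.

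### 2.3. Main properties

For $x=(x_1,\dots,x_n)\in(\mathbb R^d)^n$, put
$$
C(x):=\Big\{r\in K^n:\ \sum_i x_i'r_i\ge\sum_i x_i'r_{\pi(i)}\ \text{ for all permutations }\pi\Big\}.
$$

**Proposition 2.1.**

*(i) Conditionally on $(X_1,\dots,X_n)=x$, the vector $R$ is uniform over the convex body $C(x)$.*

*(ii) Let $x$ and $\tilde x$ each be obtained by adding $g\ge1$ points to the same nonempty tuple $x^-$. Let $\mu$ be the uniform law over $C(x^-)$. The ranks of the points of $x^-$, computed within $x$ and within $\tilde x$, have joint densities $f$ and $\tilde f$ with respect to $\mu$, and*
$$
\int f\,\mathbf 1\{f>A\tilde f\}\,\mathrm d\mu\le C_{d,g}\,A^{-1/(4dg)},\qquad A\ge1. \tag{2.1}
$$
*The constant does not depend on $n$, $x$, or $\tilde x$.*

For a fixed grid, moving one observation can change every rank. Part (ii) says that the *law* of the other ranks nevertheless changes only moderately. It is a quantitative analogue of insertion and deletion tolerance for point processes (Holroyd and Soo, 2013).

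## 3. Rank-based tests for structural change

### 3.1. Assumptions and rank statistics

**Assumption 3.1.**

(A1) $X_i=H(Z_i)$, where $H$ is measurable and $(Z_i)$ is a stationary, irreducible, aperiodic, geometrically ergodic Markov chain on a Polish space.

(A2) The law $\mathrm P$ of $X_1$ has a bounded density, and $\mathrm E\|X_1\|^a<\infty$ for some $a>1$.

Condition (A1) covers VARMA and multivariate GARCH processes under their usual stability and innovation density conditions (Mokkadem, 1988; Boussama, Fuchs and Stelzer, 2011). It is preserved when $X_i$ is replaced with any measurable function of $(X_i,\dots,X_{i+p})$. It implies absolute regularity at an exponential rate (Nummelin and Tuominen, 1982).

Beyond ensuring that $F$ exists, condition (A2) is used only through the following crude rate.

**Lemma 3.2.** *Under Assumption 3.1, there is $\kappa\in(0,1/2]$ such that*
$$
n^{-1}\sum_{i=1}^n\|R_i-F(X_i)\|^2=O_{\mathbb P}(n^{-\kappa}). \tag{3.1}
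$$

A *score function* is a polynomial map $J:K\to\mathbb R^q$. The choice $J(u)=u$ gives Wilcoxon scores. Quadratic maps give Mood scores for scale and Spearman-type scores for cross-sectional dependence. Polynomials are dense in $L^2(\nu)$. Define the rank CUSUM process
$$
W^{(n)}(t):=n^{-1/2}\sum_{i\le nt}\big(J(R_i)-\bar J\big),\qquad \bar J:=n^{-1}\sum_{i=1}^nJ(U_i),\qquad t\in[0,1].
$$

### 3.2. Asymptotic representation and weak convergence

The following is our main result.

**Theorem 3.3.** *Let Assumption 3.1 hold, let $J$ be a polynomial, and put $e_i:=J(R_i)-J(F(X_i))$. Then, in every dimension $d$,*
$$
\max_{1\le k\le n}\Big\|\sum_{i=1}^ke_i-\frac kn\sum_{i=1}^ne_i\Big\|=o_{\mathbb P}(n^{1/2}). \tag{3.2}
$$
*The same holds with (A2) replaced by absolute continuity of $\mathrm P$ and (3.1).*

Summation by parts gives the traditional form of the representation. If $\sum_ic_{ni}=0$ and $\sum_i|c_{n,i+1}-c_{ni}|=O(1)$, as for two-sample and trend statistics, then
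$$
n^{-1/2}\sum_ic_{ni}J(R_i)=n^{-1/2}\sum_ic_{ni}J(F(X_i))+o_{\mathbb P}(1).
$$

The proof has three parts.

1. Two long stretches of the chain can be exchanged, without altering its law, by redrawing a bounded number of observations. By Proposition 2.1, such an exchange only moderately distorts the law of the ranking errors.
2. For any sequence with this property, sums of $M$ consecutive terms have empirical variance at most $M^{1+o(1)}$ times that of one term, on logarithmic average.
3. Iterating over time scales loses an arbitrarily small power of $n$, which (3.1) absorbs.

Rearranging regeneration blocks is a familiar device; see, e.g., Bertail and Clémençon (2006). The second part is in the spirit of Ibragimov's (1975) theorem on variances of $\rho$-mixing sums, but we have no mixing condition for the errors and cannot apply that theorem.

Write $\Sigma:=\sum_{h\in\mathbb Z}\operatorname{Cov}\big(J(F(X_0)),J(F(X_h))\big)$, and let $\mathbb B$ be a standard $q$-dimensional Brownian bridge.

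**Proposition 3.4.** *Under Assumption 3.1, $W^{(n)}\rightsquigarrow\Sigma^{1/2}\mathbb B$ in the Skorokhod space.*

### 3.3. Wilcoxon and polynomial score tests

With $b_n:=\lceil\log n\rceil$, define
$$
\hat\Sigma:=\frac1n\sum_{i,j=1}^n\Big(1-\frac{|i-j|}{b_n}\Big)_+\big(J(R_i)-\bar J\big)\big(J(R_j)-\bar J\big)',
$$
$$
T^{(n)}:=\sup_{0\le t\le1}W^{(n)}(t)'\,\hat\Sigma^{-1}W^{(n)}(t).
$$

**Proposition 3.5.** *Under Assumption 3.1, $\hat\Sigma\to\Sigma$ in probability. If $\Sigma$ is nonsingular, then $T^{(n)}\rightsquigarrow\sup_t\|\mathbb B(t)\|^2$.*

Rejecting stationarity when $T^{(n)}$ exceeds the $(1-\alpha)$-quantile $c_\alpha$ of this limit gives a test of asymptotic level $\alpha$. It is computed from the ranks alone, and $c_\alpha$ depends only on $\alpha$ and $q$.

## 4. Local asymptotic powers

Consider a local change in the transition law of $(Z_i)$ at time $nt_0$, where $0<t_0<1$. We assume that the log-likelihood ratio with respect to the stationary chain satisfies, under the null hypothesis,
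$$
\Lambda^{(n)}=n^{-1/2}\sum_{nt_0<i\le n}\dot\ell(Z_{i-1},Z_i)-\tfrac12(1-t_0)\,\mathrm E\big[\dot\ell^2(Z_0,Z_1)\big]+o_{\mathbb P}(1), \tag{4.1}
$$
where $\dot\ell(Z_0,Z_1)$ is square-integrable and has conditional mean zero given $Z_0$. Put
$$
\Delta:=\sum_{h\ge1}\mathrm E\big[J(F(X_h))\,\dot\ell(Z_0,Z_1)\big].
$$

**Proposition 4.1.** *Let the null process satisfy Assumption 3.1, with $\Sigma$ nonsingular. Under alternatives satisfying (4.1), the power of the test converges to*
$$
\mathbb P\Big(\sup_{0\le t\le1}\big\|\mathbb B(t)-(t\wedge t_0-tt_0)\,\Sigma^{-1/2}\Delta\big\|^2>c_\alpha\Big).
$$
*This is also the limiting power of the infeasible test that uses $F(X_i)$ in place of $R_i$.*

Against these alternatives, the slow convergence of empirical transport maps therefore causes no first-order loss of power.

## 5. Conclusion

Hájek's representation holds for exact optimal transport ranks of functions of geometrically ergodic chains, in every fixed dimension and without smoothness of the transport map.

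The proof uses two choices made by the statistician: a random grid that is uniform over a convex body, and polynomial scores. It does not cover deterministic grids, the spherical uniform reference measure of Hallin et al. (2021), or van der Waerden scores. Nor does it cover mixing processes that lack the Markov representation (A1). We leave these cases open.

## 6. Proofs

**Proof of Proposition 2.1.** (i) Let $\mathcal G$ be the group of permutations that leave $x$ unchanged. For $\pi\notin\mathcal G$, the equation $\sum_i x_i'r_i=\sum_i x_i'r_{\pi(i)}$ defines a hyperplane. Hence, almost surely, exactly $|\mathcal G|$ rearrangements of the grid lie in $C(x)$. Summing over rearrangements shows that $R$ has density $(n!/|\mathcal G|)\mathbf 1_{C(x)}$ with respect to $\nu^{\otimes n}$. In particular, the compact convex set $C(x)$ has positive volume.

(ii) The projection of $C(x)$ onto the coordinates of $x^-$ is contained in $C(x^-)$. Conversely, let $r\in C(x^-)$. The pairs $(x_i^-,r_i)$ are cyclically monotone, so $r_i\in\partial\phi(x_i^-)$ for some convex $\phi$ (Rockafellar, 1970, Theorem 24.8). The function
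$$
z\mapsto\max_i\{\phi(x^-_i)+r_i'(z-x^-_i)\}
$$
has the same property, and it has a subgradient in $K$ at every point. Assigning such subgradients to the added points extends $r$ to an element of $C(x)$. The projection is thus *all* of $C(x^-)$.

The density $f$ is proportional to the volume of the fibers of this projection, which have dimension $D:=dg$. By the Brunn–Minkowski inequality, $f^{1/D}$ is concave on $C(x^-)$, and hence positive on its interior. By the same inequality, $G(t):=\mu(f^{1/D}>t)$ is log-concave on $[0,\infty)$. Since $G(0)=1$, the function $G(t)^{1/t}$ is nonincreasing.

Markov's inequality gives $G(2)\le1/2$. Thus $G(t)\le2^{-t/2}$ for $t\ge2$, and $\int f^2\mathrm d\mu\le C_D$. Next, $G(t_1)\le1/2$ implies
$$
1=\int f\,\mathrm d\mu\le t_1^D\Big(1+\int_1^\infty Du^{D-1}2^{-u}\,\mathrm du\Big).
$$
Hence $G(t_1)>1/2$ for some $t_1>0$ depending only on $D$, and $G(t)\ge2^{-t/t_1}\ge1-t/t_1$ for $t\le t_1$. The same bounds hold for $\tilde f$. Therefore
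$$
\mu(f>A\tilde f)\le\mu(f>A^{1/2})+\mu(\tilde f<A^{-1/2})\le A^{-1/2}+t_1^{-1}A^{-1/(2D)}.
$$
The Cauchy–Schwarz inequality gives (2.1). $\square$

**Proof of Lemma 3.2.** We may assume $a\le2$. Put $s:=n^{-1/(2d+2)}$, $\rho:=s^{-1/a}$, and $\mathcal I:=\{i:\|X_i\|\le\rho\}$. Then $n-|\mathcal I|=O_{\mathbb P}(ns)$.

Cover $K$ with $O(s^{-d})$ disjoint cubes of side $s$. In each cube, the number of points $F(X_i)$ and the number of grid points have the same mean. By mixing, their variances are $O(n)$, uniformly over the cubes. Matching within cubes as far as possible gives a permutation $\pi$ of $\mathcal I$ with
$$
\sum_{i\in\mathcal I}\|R_{\pi(i)}-F(X_i)\|=O_{\mathbb P}(ns+n^{1/2}s^{-d})=O_{\mathbb P}(ns).
$$

For $\|x\|\le\rho$, define
$$
G(x,u):=\varphi(x)-x'u+\sup_{\|z\|\le\rho+1}\{z'u-\varphi(z)\}.
$$
This function is nonnegative, vanishes at $u=F(x)$, and is $(2\rho+1)$-Lipschitz in $u$. The assignment restricted to $\mathcal I$ is optimal, so
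$$
\sum_{i\in\mathcal I}G(X_i,R_i)\le\sum_{i\in\mathcal I}G(X_i,R_{\pi(i)})=O_{\mathbb P}(n\rho^{1-a}).
$$

Let $w$ be a coordinate unit vector and $0<h\le1$. Taking $z=x\pm hw$ and using the convexity of $\varphi$, we get
$$
h\,|w'(u-F(x))|\le G(x,u)+\{\varphi(x+hw)+\varphi(x-hw)-2\varphi(x)\}.
$$
The term in braces is nonnegative, and its integral along any line parallel to $w$ is at most $h^2\operatorname{diam}K$. As the density is bounded, its $\mathrm P$-integral over a ball of radius $r$ is $O(h^2r^{d-1})$. Consequently, for $1\le r\le\rho$,
$$
n^{-1}\sum_{i=1}^n\|R_i-F(X_i)\|=O_{\mathbb P}\big(r^{-a}+\rho^{1-a}/h+hr^{d-1}\big).
$$
For $h=\rho^{(1-a)/2}$ and $r=h^{-1/d}$, this is $O_{\mathbb P}(1/r)$, and $r$ is a positive power of $n$. Since $K$ is bounded, (3.1) follows. $\square$

The proof of Theorem 3.3 requires a definition and two lemmas.

Let $Y=(Y_1,\dots,Y_N)$ be a real random vector with $\sum_jY_j=0$ and $\sum_jY_j^2=N$. Set $Y_j:=0$ for $j\notin\{1,\dots,N\}$. For a finitely supported nonzero $c\in\mathbb R^{\mathbb Z}$, put
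$$
Y_j(c):=\sum_ic_iY_{j+i},\qquad v(c):=N^{-1}\sum_{j\in\mathbb Z}Y_j(c)^2\in(0,\|c\|_1^2].
$$
For an integer $b\ge1$, call $(j,k)$ *$b$-admissible* if $b\le j,k\le N$ and $|j-k|>b$. Let $Y^{jk}$ denote $Y$ with the two strings of length $b$ ending at $j$ and $k$ exchanged.

Let $\eta:[1,\infty)\to[0,1]$ tend to zero at infinity. Call $Y$ *$\eta$-tolerant* if, for every $b\ge1$ and $A\ge1$, there are events $\mathcal E_{jk}$, indexed by the $b$-admissible pairs and possibly defined on an enlarged probability space, such that:

- **(T1)** $\mathbb P(\mathcal E_{jk})\le\eta(A)$;
- **(T2)** $\mathrm E[G(Y)\mathbf 1_{\mathcal E_{jk}^c}]\le A\,\mathrm E[G(Y^{jk})]$ for all measurable $G\ge0$;
- **(T3)** $\mathrm E[\varrho(c)]\le\eta(A)$ for all $c$, where
$$
\varrho(c):=\frac1{N^2v(c)}\sum_{(j,k)}Y_j(c)^2\,\mathbf 1_{\mathcal E_{jk}}\in[0,1].
$$

Write $\mathbf 1_M$ for the indicator sequence of $\{1,\dots,M\}$.

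**Lemma 6.1.** *For every $\eta$ and $\theta>0$, there are integers $M\ge2$ and $N_*\ge3M$ such that every $\eta$-tolerant vector of length $N\ge N_*$ satisfies*
$$
\mathrm E\log\big(2+2v(\mathbf 1_M)/M\big)\le\theta\log M. \tag{6.1}
$$

**Proof.** Take any sequence of $\eta$-tolerant vectors with $N\to\infty$. We show that, for an $M$ depending only on $\eta$ and $\theta$, inequality (6.1) holds along a subsequence. The lemma then follows by contradiction.

*(a) A stationary limit.* Let $\mathcal K$ be the set of laws on $\mathbb R^{\mathbb Z}$ under which each coordinate $y_i$ has second moment at most one. It is compact and metrizable for weak convergence. The random law
$$
Q_N:=N^{-1}\sum_{j=1}^N\delta_{(Y_{j+i})_{i\in\mathbb Z}}
$$
belongs to $\mathcal K$. Along a subsequence, $Q_N$ converges in distribution to a random law $Q$, which is almost surely stationary and centered. Write $\gamma(h):=\int y_0y_h\,\mathrm dQ$.

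Variance may be lost in the limit, but covariances at lags $h\ge1$ are not. To see this, take $b=1$ and apply (T2) to $G(Y)=|Y_jY_{j+h}|\mathbf 1\{|Y_j|>u\}$. Sum over the admissible pairs with $k\ne j+h$, of which there are at least $N-4$ for each $j$. Bound the contribution of the events $\mathcal E_{jk}$ by Cauchy–Schwarz and (T3). Since $N^{-1}\sum_k|Y_k|\mathbf 1\{|Y_k|>u\}\le1/u$ and $N^{-1}\sum_j|Y_j|\le1$, we obtain
$$
\frac{N-4}{N}\,\mathrm E\int|y_0y_h|\mathbf 1\{|y_0|>u\}\,\mathrm dQ_N\le\frac Au+\eta(A)^{1/2}.
$$
The right-hand side is arbitrarily small if $A$, and then $u$, are large. Moreover, for continuous compactly supported $\chi$, the integral of $\chi(y_0)y_0y_h$ is a continuous function on $\mathcal K$. Hence the variables $\int y_0y_h\,\mathrm dQ_N$, $h\ge1$, converge in distribution to $\gamma(h)$, jointly with $Q_N$.

It follows that $v(c)$ converges, jointly with $Q_N$, to
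$$
\int(c\cdot y)^2\mathrm dQ+(1-\gamma(0))\|c\|_2^2\ \le\ \int(c\cdot y)^2\mathrm dQ+\|c\|_2^2=:\|c\|_*^2. \tag{6.2}
$$
The random norm $\|\cdot\|_*$ is the Hilbert norm associated with the autocovariances $\gamma_*(h):=\gamma(h)+\mathbf 1\{h=0\}$.

*(b) Past and future under $Q$.* Let $Q^\otimes$ be the product of the $Q$-laws of $(y_i)_{i\le0}$ and $(y_i)_{i\ge1}$. A superscript $+$ denotes the positive part of a signed measure. We claim that, for all $A\ge1$ and all nonzero $c\in\ell^1(\mathbb Z)$,
$$
\mathrm E\int\frac{(c\cdot y)^2}{\|c\|_*^2}\,\mathrm d(Q-AQ^\otimes)^+\le\eta(A), \tag{6.3}
$$
$$
\mathrm E[s_A]\le\eta(A),\qquad s_A:=(Q^\otimes-AQ)^+(\mathbb R^{\mathbb Z}). \tag{6.4}
$$

Suppose first that $c$ is supported in $(-b,b]$. Let $w\ge0$ be continuous on $\mathcal K$. Let $\chi$, with values in $[0,1]$, be a continuous compactly supported function of the coordinates in $(-b,b]$. Apply (T2) to
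$$
G(Y)=w(Q_N)\,\chi\big((Y_{j+i})_i\big)\,Y_j(c)^2
$$
and average over the $b$-admissible pairs.

An exchange alters each finite-dimensional marginal of $Q_N$ by $O(1/N)$ in total variation. It therefore alters $w(Q_N)$ by $o(1)$, uniformly. Except for $O(N)$ pairs, it places the $b$ entries ending at $k$ just before the $b$ entries starting at $j+1$. Thus
$$
\mathrm E\Big[w(Q_N)\int\chi\,(c\cdot y)^2\,\mathrm d(Q_N-AQ_N^\otimes)\Big]\le\mathrm E\big[w(Q_N)\,\varrho(c)\,v(c)\big]+o(1).
$$
Pass to a further subsequence along which $(Q_N,\varrho(c))$ converges in distribution to $(Q,\varrho)$. By (T3), $\mathrm E\varrho\le\eta(A)$. Since $w$ is arbitrary, (6.2) yields
$$
\int\chi\,(c\cdot y)^2\,\mathrm d(Q-AQ^\otimes)\le\|c\|_*^2\,\mathrm E[\varrho\mid Q]\quad\text{a.s.}
$$

Take the supremum over a countable dense family of functions $\chi$. The left-hand side becomes the mass of the positive part of the marginal, on the coordinates $(-b,b]$, of the finite signed measure $(c\cdot y)^2(Q-AQ^\otimes)$. As $b\to\infty$, these masses increase to $\int(c\cdot y)^2\mathrm d(Q-AQ^\otimes)^+$. Dividing by $\|c\|_*^2$, taking expectations, and using monotone convergence gives (6.3) for finitely supported $c$. The general case follows by truncation, because $(Q-AQ^\otimes)^+\le Q$ and $\int(c\cdot y)^2\mathrm dQ\le\|c\|_1^2$.

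An exchange is an involution, so (T2) also gives $\mathrm E[G(Y^{jk})\mathbf 1_{\mathcal E_{jk}^c}]\le A\,\mathrm E[G(Y)]$. The same argument, without the factor $(c\cdot y)^2$ and with (T1) in place of (T3), proves (6.4).

*(c) Exponential averages.* For $t\ge0$, put $\lambda_t:=\tanh t$ and
$$
p(t):=\sum_{h\in\mathbb Z}\lambda_t^{|h|}\gamma_*(h).
$$
This is a Poisson integral of the spectral measure of $\gamma_*$, so $p(t)\ge1$. Also, $p(0)\le2$.

Identify linear forms in $y$ with their coefficient sequences. Summing geometric series gives
$$
\Big\langle\sum_{i\ge0}\lambda_s^iy_{-i},\ \sum_{i\ge0}\lambda_t^iy_{-i}\Big\rangle_*=\frac{p(s)+p(t)}{2(1-\lambda_s\lambda_t)},
$$
and the same identity holds with $y_{1+i}$ in place of $y_{-i}$. Hence
$$
\alpha_t:=\Big(\frac{1-\lambda_t^2}{p(t)}\Big)^{1/2}\sum_{i\ge0}\lambda_t^iy_{-i},\qquad
\beta_t:=\Big(\frac{1-\lambda_t^2}{p(t)}\Big)^{1/2}\sum_{i\ge0}\lambda_t^iy_{1+i}
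$$
have $*$-norm one, and $L^2(Q)$-norm at most one. Their covariance is
$$
\rho(t):=\int\alpha_t\beta_t\,\mathrm dQ=\frac{1-\lambda_t^2}{p(t)}\sum_{h\ge1}h\lambda_t^{h-1}\gamma(h)=\frac12\,\frac{\mathrm d}{\mathrm dt}\log p(t). \tag{6.5}
$$
Since $1-\lambda_s\lambda_t=\cosh(t-s)/(\cosh s\cosh t)$, it follows that
$$
g(s,t):=\langle\alpha_s,\alpha_t\rangle_*=\langle\beta_s,\beta_t\rangle_*=\frac{\cosh\int_s^t\rho(u)\,\mathrm du}{\cosh(t-s)}. \tag{6.6}
$$

Decompose $Q=\psi_AQ^\otimes+(Q-AQ^\otimes)^+$, where $0\le\psi_A\le A$. By (6.3) and $2|\alpha_t\beta_t|\le\alpha_t^2+\beta_t^2$,
$$
\rho(t)=\int\psi_A\alpha_t\beta_t\,\mathrm dQ^\otimes+r_A(t),\qquad\mathrm E|r_A(t)|\le\eta(A). \tag{6.7}
$$

*(d) The covariance $\rho(t)$ is rarely close to $\pm1$.* By (6.7),
$$
|\rho(t)|\le A\int|\alpha_t|\,\mathrm dQ+|r_A(t)|.
$$
Choose $\sigma=\pm1$ with $\sigma\rho(t)=|\rho(t)|$. Under $Q^\otimes$, the variable $\beta_t$ is centered and independent of $\alpha_t$. For $A'\ge1$, Jensen's inequality and Cauchy–Schwarz therefore give
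$$
\int|\alpha_t|\,\mathrm dQ\le\int|\alpha_t-\sigma\beta_t|\,\mathrm dQ^\otimes\le A'\big(2-2|\rho(t)|\big)^{1/2}+(2s_{A'})^{1/2}.
$$
Combine the last two displays on the event $\{|\rho(t)|>1-\varepsilon\}$, where $\varepsilon\le1/2$, and take expectations. By (6.4) and (6.7),
$$
\tfrac12\,\mathbb P\big(|\rho(t)|>1-\varepsilon\big)\le AA'(2\varepsilon)^{1/2}+A\big(2\eta(A')\big)^{1/2}+\eta(A).
$$
Choose $A$, then $A'$, then $\varepsilon$. For every $\zeta>0$, this provides $\varepsilon=\varepsilon(\eta,\zeta)>0$ such that
$$
\mathbb P\big(|\rho(t)|>1-\varepsilon\big)\le\zeta\quad\text{for all }t. \tag{6.8}
$$

*(e) The average of $\rho$ is small.* Fix $T>0$, and let $V$ be the Lebesgue measure of $\{t\le T:|\rho(t)|>1-\varepsilon\}$. By (6.8), $\mathrm EV\le\zeta T$. For $s,t\le T$,
$$
\Big|\int_s^t\rho\Big|\le|t-s|-\varepsilon(|t-s|-V).
$$
By (6.6), $g(s,t)\le\min\{1,2e^{-\varepsilon(|t-s|-V)}\}$, so that
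$$
\int_0^T\!\!\int_0^Tg^2\le T(2V+4/\varepsilon).
$$

Put $g_0(s,t):=\int\alpha_s\alpha_t\,\mathrm dQ=\int\beta_s\beta_t\,\mathrm dQ$. Both $g_0$ and $g-g_0$ are positive semidefinite kernels. Hence
$$
\int\Big(\int_0^T\alpha_t\beta_t\,\mathrm dt\Big)^2\mathrm dQ^\otimes=\int_0^T\!\!\int_0^Tg_0^2\le\int_0^T\!\!\int_0^Tg^2 .
$$
Integrating (6.7) over $t$ and using (6.5), we obtain, for every $A\ge1$,
$$
\mathrm E\log p(T)\le\log2+2A\big(2\zeta T^2+4T/\varepsilon\big)^{1/2}+2\eta(A)T.
$$
Choose $A$ with $\eta(A)\le\theta/8$, then $\zeta$ with $2A(2\zeta)^{1/2}\le\theta/4$, and then $\varepsilon$ as in (6.8). For all $T$ beyond a threshold depending only on $\eta$ and $\theta$,
$$
\mathrm E\log\big(20\,p(T)\big)<\theta T. \tag{6.9}
$$

*(f) Conclusion.* Choose $M$ so large that $T:=\frac12\log(2M-1)$ exceeds that threshold. Then $\lambda_T=1-1/M$ and $T\le\log M$. For complex $z$ with $|z|=1$,
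$$
\Big|\sum_{h=1}^Mz^h\Big|\,|1-\lambda_Tz|\le\Big|\sum_{h=1}^Mz^h\Big|\,\Big(|1-z|+\frac1M\Big)\le3 .
$$
As $1-\lambda_T^2\ge1/M$, the function $|\sum_{h=1}^Mz^h|^2$ is at most $9M$ times the Poisson kernel $(1-\lambda_T^2)/|1-\lambda_Tz|^2$. Integrating against the spectral measure gives $\|\mathbf 1_M\|_*^2\le9Mp(T)$.

By (6.2) and the bound $v(\mathbf 1_M)\le M^2$, the left-hand side of (6.1) converges along our subsequence to a limit that is at most $\mathrm E\log(20\,p(T))$. By (6.9), this limit is strictly less than $\theta\log M$. $\square$

We next recall the splitting construction (Nummelin, 1984; Meyn and Tweedie, 2009, Chapter 15 and Section 17.3). Under (A1), there are an integer $m\ge1$ and, on an enlarged space, finite random multiples $m\le\tau_1<\tau_2<\cdots$ of $m$ with the following properties.

- The *blocks* $B_0:=(Z_0,\dots,Z_{\tau_1-m})$ and $B_k:=(Z_{\tau_k},\dots,Z_{\tau_{k+1}-m})$, $k\ge1$, are independent. For $k\ge1$, they are identically distributed, and $\tau_{k+1}-\tau_k$ has a finite exponential moment.
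- Given the blocks, the *links* $(Z_{\tau_k-m+1},\dots,Z_{\tau_k-1})$ are independent. The law of the $k$th link is a fixed kernel evaluated at the last state of $B_{k-1}$ and the first state of $B_k$.

This version is obtained by splitting the $m$-step chain and filling in the intermediate states from their conditional law given the two endpoints. We take the grid to be independent of the whole construction.

Let $L(t):=\#\{k\ge1:\tau_{k+1}\le t\}$ and $L:=L(n)$. Permuting $B_1,\dots,B_L$ changes neither $L$ nor $\tau_{L+1}$. Conditionally on $L$, it also preserves the law of the sequence of blocks.

From now on, $J$ is real-valued and nonconstant, which suffices for Theorem 3.3. The errors $e_i$ are bounded by a constant.

Given $L$, fix $N\ge2$ adjacent *cells*, each made of the same number of consecutive blocks among $B_1,\dots,B_L$. Let $S_j$ be the sum of the $e_i$ from the beginning of the first block of cell $j$ to the end of its last block. Links within a cell are thus included, and links between cells are not. Put
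$$
\bar S:=N^{-1}\sum_jS_j,\qquad D:=\sum_j(S_j-\bar S)^2,\qquad Y_j:=(N/D)^{1/2}(S_j-\bar S). \tag{6.10}
$$
Given the split chain, $S_1-S_2$ is a nonconstant polynomial in $R$, so $D>0$ almost surely.

**Lemma 6.2.** *There is a function $\eta$, depending only on $d$, $m$, and $\deg J$, such that the vector $Y$ in (6.10) is $\eta$-tolerant conditionally on $L$, for all $n$ and all choices of cells.*

**Proof.** Fix $b$, $A$, and an admissible pair $(j,k)$. Exchange the two strings of $b$ cells ending at $j$ and $k$, together with their internal links. Redraw the four links bordering these strings from the link kernel. Given $L$, the resulting sample $\tilde X$, with its block structure, has the same law as the original sample $X$.

The two samples share all but $g=4(m-1)$ observations. Let $\mu$, $f$, and $\tilde f$ be as in Proposition 2.1(ii), with $f=\tilde f=1$ if $m=1$. Let $\mathcal E_{jk}$ be the event that $f>A\tilde f$ at the ranks that the shared observations receive within $X$.

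Write $\mathbb P_0$ and $\mathrm E_0$ for probability and expectation given the split chain and all redrawn links. Under $\mathbb P_0$, the vector $R$ is uniform over $C(X)$. By (2.1),
$$
\mathbb P_0(\mathcal E_{jk})\le\eta_0(A),
$$
where $\eta_0(A)>0$ depends only on $A$, $d$, and $m$, and tends to zero as $A\to\infty$. This proves (T1).

The cell sums involve shared observations only. Let $y(r)$ be the vector (6.10) for $X$ when the shared observations have ranks $r$. The corresponding vector for $\tilde X$ is $y(r)^{jk}$. We have
$$
\mathrm E_0\big[G(Y)\mathbf 1_{\mathcal E_{jk}^c}\big]=\int G(y(r))\,f\,\mathbf 1\{f\le A\tilde f\}\,\mathrm d\mu\le A\int G(y(r))\,\tilde f\,\mathrm d\mu .
$$
The last integral is the conditional expectation of $G(\tilde Y^{jk})$, where $\tilde Y$ is computed from $\tilde X$ and its own ranks. Given $L$, the vectors $\tilde Y$ and $Y$ have the same law. This proves (T2).

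For (T3), we use two inequalities of Carbery and Wright (2001). If $\pi$ is a nonzero polynomial of degree at most $r$ in a vector uniformly distributed over a convex body, then
$$
\mathrm E\pi^4\le C_r(\mathrm E\pi^2)^2,\qquad\mathbb P\big(|\pi|\le\delta\,\mathrm E|\pi|\big)\le C_r\delta^{1/r}\quad(\delta>0).
$$
The constants depend neither on the body nor on its dimension.

Under $\mathbb P_0$, each $\pi_j:=(D/N)^{1/2}Y_j(c)$ is a polynomial in $R$ of degree at most $\deg J$. Write $\varrho(c)=\Pi'/\Pi$, where
$$
\Pi:=N^{-1}\sum_{j\in\mathbb Z}\pi_j^2,\qquad\Pi':=N^{-2}\sum_{(j,k)}\pi_j^2\,\mathbf 1_{\mathcal E_{jk}}\le\Pi .
$$
The first inequality and Cauchy–Schwarz give $\mathrm E_0\Pi'\le C\eta_0(A)^{1/2}\mathrm E_0\Pi$. The second, applied to $\Pi$, then gives
$$
\mathrm E_0\varrho(c)\le C\delta^{1/(2\deg J)}+C\eta_0(A)^{1/2}/\delta .
$$
Taking $\delta=\eta_0(A)^{1/4}$ proves (T3). $\square$

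**Proof of Theorem 3.3.** Let $\kappa\le1/2$ be as in (3.1). Since $J$ is Lipschitz on $K$, we have $\sum_ie_i^2=O_{\mathbb P}(n^{1-\kappa})$. Fix $\theta>0$, and take $M$ and $N_*$ from Lemma 6.1 for the function $\eta$ of Lemma 6.2. Constants below may depend on $\theta$.

By renewal theory and the exponential moment of the block lengths, $L/n$ converges in probability to a positive constant, and
$$
\max_{t\le n}|L(t)-tL/n|=O_{\mathbb P}(n^{1/2}),\qquad\tau^*:=\tau_1+\max_{k\le n}(\tau_{k+1}-\tau_k)=O_{\mathbb P}(\log n). \tag{6.11}
$$

*(a) A hierarchy of cells.* Put $\ell:=\lceil n^{\kappa/2}\rceil$. Level $0$ consists of $N_0:=\lfloor L/\ell\rfloor$ cells of $\ell$ blocks each, starting with $B_1$. With probability tending to one, $N_0\ge N_*$.

Suppose that level $i$ has $N_i\ge N_*$ cells. Draw an offset uniformly from $\{0,\dots,M-1\}$, independently of everything else. Skip that many cells, group the following ones $M$ at a time, and discard an incomplete final group. These groups are the cells of level $i+1$. Stop at the first level $I$ with $N_I<N_*$. Then $N_I\ge2$ and $I\le\log n/\log M$.

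Denote the quantities (6.10) at level $i$ by $\bar S_i$, $D_i$, and $Y^{(i)}$. For $i<I$, set
$$
\Gamma_i:=2+\frac2{N_i}\sum_{\text{groups}}\Big(\sum_{j\in\text{group}}Y^{(i)}_j\Big)^2 .
$$
Each window of $M$ consecutive cells is a group for exactly one offset. The average of $\Gamma_i$ over that offset is therefore at most $2+2v(\mathbf 1_M)/M$, with $v$ computed from $Y^{(i)}$.

Given $L$ and the earlier offsets, Lemma 6.2 applies to $Y^{(i)}$. By Jensen's inequality and Lemma 6.1, the conditional expectation of $\log\Gamma_i$ is at most $\theta\log M$. Hence $\mathrm E\sum_{i<I}\log\Gamma_i\le\theta\log n$. All terms are nonnegative, so Markov's inequality shows that
$$
\Omega_n:=\Big\{N_0\ge N_*,\ \prod_{i<I}\Gamma_i\le n^{\kappa/4}\Big\}
$$
has probability at least $1-4\theta/\kappa-o(1)$.

*(b) Sums of squares at all levels.* A cell sum at level $i+1$ consists of $M$ cell sums at level $i$ and the errors over $M-1$ links. The latter contribute a bounded amount. Centering at $M\bar S_i$ instead of $\bar S_{i+1}$ can only increase the sum of squares. Thus, for a constant $C\ge1$,
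$$
D_{i+1}\le(\Gamma_i-2)D_i+Cn/\ell,
$$
and consequently
$$
D_{i+1}+Cn/\ell\le\Gamma_i\,(D_i+Cn/\ell).
$$
By Cauchy–Schwarz, $D_0\le\ell\tau^*\sum_ie_i^2=O_{\mathbb P}(n^{1-\kappa/2}\log n)$. Therefore, on $\Omega_n$,
$$
\omega^2:=\max_{i\le I}\,(D_i+Cn/\ell)=O_{\mathbb P}(n^{1-\kappa/4}\log n). \tag{6.12}
$$

*(c) Partial sums.* Every cell sum at level $i$ is within $\omega$ of $\bar S_i$. Comparing one cell of level $i+1$ with its $M$ subcells gives $|\bar S_{i+1}-M\bar S_i|=O(\omega)$. Put $\bar\mu:=\bar S_I/(\ell M^I)$. Summing a geometric series gives $|\bar S_i-\bar\mu\ell M^i|=O(\omega)$, uniformly in $i$. Thus every cell sum, at every level, equals $\bar\mu$ times the number of blocks in the cell, up to $O(\omega)$.

An initial run of cells of level $i$ consists of an initial run of cells of level $i+1$, possibly empty, and fewer than $2M$ other cells of level $i$. Hence any initial run of $B_1,\dots,B_L$ is a disjoint union of at most $2MI+N_*$ cells and fewer than $\ell$ further blocks. Since $|\bar\mu|=O(\tau^*)$, we obtain, uniformly in $t\le n$,
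$$
\sum_{i\le t}e_i=\bar\mu L(t)+O(\omega\log n+\ell\tau^*). \tag{6.13}
$$

By (6.11) and (6.12), the remainder is $o_{\mathbb P}(n^{1/2})$ on $\Omega_n$. Taking $t=n$ and using $\sum_ie_i=o_{\mathbb P}(n)$ shows that $\bar\mu=o_{\mathbb P}(1)$ on $\Omega_n$. On that event, the left-hand side of (3.2) is therefore at most
$$
|\bar\mu|\max_{t\le n}|L(t)-tL/n|+o_{\mathbb P}(n^{1/2})=o_{\mathbb P}(n^{1/2}).
$$
That left-hand side does not depend on $\theta$, and $\liminf_n\mathbb P(\Omega_n)\ge1-4\theta/\kappa$. Letting $\theta\downarrow0$ completes the proof. $\square$

**Proof of Propositions 3.4 and 3.5.** The sequence $J(F(X_i))$ is stationary, bounded, and exponentially mixing. It therefore satisfies the functional central limit theorem with covariance $\Sigma$. Since $\bar J=n^{-1}\sum_iJ(R_i)$, Theorem 3.3 gives Proposition 3.4.

By Cauchy–Schwarz and (3.1), replacing each $R_i$ with $F(X_i)$, including in $\bar J$, changes $\hat\Sigma$ by $O_{\mathbb P}(b_nn^{-\kappa/2})$. After this replacement, each empirical autocovariance of lag less than $b_n$ differs from its population value by $O((b_n/n)^{1/2})$ in $L^1$, by boundedness and mixing. Their total error is thus $O_{\mathbb P}(b_n^{3/2}n^{-1/2})$. The weighted sum of the population autocovariances tends to $\Sigma$ by dominated convergence. Hence $\hat\Sigma\to\Sigma$ in probability, and the continuous mapping theorem gives the limit of $T^{(n)}$. $\square$

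**Proof of Proposition 4.1.** Exponential mixing and boundedness imply
$$
\sum_{h\ge0}\big\|\mathrm E[J(F(X_h))\mid Z_0]-\mathrm E J(F(X_0))\big\|_{L^2}<\infty .
$$
The centered sequence $J(F(X_i))$ is therefore the sum of a stationary square-integrable martingale difference sequence and a square-integrable coboundary. By the martingale functional central limit theorem, its normalized partial-sum process and $\Lambda^{(n)}$ are jointly asymptotically Gaussian under the null hypothesis. Their limiting covariance at time $t$ is $(t-t_0)_+\Delta$.

By (4.1), the alternatives are contiguous to the null hypothesis, and adjoining the independent grid preserves contiguity. Thus (3.2) and the consistency of $\hat\Sigma$ also hold under the alternatives. By Le Cam's third lemma, both $W^{(n)}$ and its counterpart based on $F(X_i)$ converge weakly to
$$
\Sigma^{1/2}\mathbb B(t)+\{(t-t_0)_+-t(1-t_0)\}\Delta=\Sigma^{1/2}\mathbb B(t)-(t\wedge t_0-tt_0)\Delta .
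$$
The result follows from the continuous mapping theorem. $\square$

## References

Bell, C. B. and Doksum, K. A. (1965). Some new distribution-free statistics. *Ann. Math. Statist.* **36**.

Bertail, P. and Clémençon, S. (2006). Regenerative block bootstrap for Markov chains. *Bernoulli* **12**.

Boussama, F., Fuchs, F. and Stelzer, R. (2011). Stationarity and geometric ergodicity of BEKK multivariate GARCH models. *Stochastic Process. Appl.* **121**.

Bücher, A., Kojadinovic, I., Rohmer, T. and Segers, J. (2014). Detecting changes in cross-sectional dependence in multivariate time series. *J. Multivariate Anal.* **132**.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8**.

Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Ann. Statist.* **45**.

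Deb, N., Bhattacharya, B. B. and Sen, B. (2021). Efficiency lower bounds for distribution-free Hotelling-type two-sample tests based on optimal transport. arXiv:2104.01986.

Deb, N. and Sen, B. (2023). Multivariate rank-based distribution-free nonparametric testing using measure transportation. *J. Amer. Statist. Assoc.* **118**.

Dehling, H., Fried, R., García, I. and Wendler, M. (2015). Change-point detection under dependence based on two-sample U-statistics. In *Asymptotic Laws and Methods in Stochastics*. Springer.

Hájek, J. and Šidák, Z. (1967). *Theory of Rank Tests*. Academic Press.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. *Ann. Statist.* **49**.

Hallin, M., Hlubinka, D. and Hudecová, Š. (2023). Efficient fully distribution-free center-outward rank tests for multiple-output regression and MANOVA. *J. Amer. Statist. Assoc.* **118**.

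Hallin, M., La Vecchia, D. and Liu, H. (2022). Center-outward R-estimation for semiparametric VARMA models. *J. Amer. Statist. Assoc.* **117**.

Hallin, M., La Vecchia, D. and Liu, H. (2023). Rank-based testing for semiparametric VAR models: a measure transportation approach. *Bernoulli* **29**.

Holroyd, A. E. and Soo, T. (2013). Insertion and deletion tolerance of point processes. *Electron. J. Probab.* **18**.

Ibragimov, I. A. (1975). A note on the central limit theorem for dependent random variables. *Theory Probab. Appl.* **20**.

McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Math. J.* **80**.

Meyn, S. and Tweedie, R. L. (2009). *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press.

Mokkadem, A. (1988). Mixing properties of ARMA processes. *Stochastic Process. Appl.* **29**.

Nummelin, E. (1984). *General Irreducible Markov Chains and Non-Negative Operators*. Cambridge University Press.

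Nummelin, E. and Tuominen, P. (1982). Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. *Stochastic Process. Appl.* **12**.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Shi, H., Hallin, M., Drton, M. and Han, F. (2022). On universally consistent and fully distribution-free rank tests of vector independence. *Ann. Statist.* **50**.

Werenski, M., Masud, S. B., Murphy, J. M. and Aeron, S. (2023). On rank energy statistics via optimal transport: continuity, convergence, and change point detection. arXiv:2302.07964.
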